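\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}{Problem}
\newtheorem*{againsparse}{Theorem \ref{thm.sparse}}
\newtheorem*{againlower}{Theorem \ref{thm.lower}}
\newtheorem*{againupper}{Theorem \ref{thm.upper}}

\newcommand{\ltk}{\ensuremath{\ell\mathsf{T}k}}
\DeclareMathOperator{\peb}{peb}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\out}{out}

\title{Sparsity-certifying Decompositions by a Short Induction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the main theorem of Streinu and Theran
on the $(k,\ell)$-pebble game with colors: the tight graphs built by the game are
the maps-and-trees when $0\le\ell\le k$, and the proper \ltk\ graphs when
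$k\le\ell\le 2k-1$. The proof rests on one induction, which brings a pebble into
a set of vertices by first bringing one into a set with one more vertex. It needs
no matroids, no extremal choice and no repair of augmenting paths. The same
induction yields the Lee--Streinu characterization of sparse graphs and the
decompositions of tight graphs due to Tutte, Nash-Williams, Whiteley, Crapo and Haas.
\end{abstract}

\section{Introduction and preliminaries}

The subject of this paper is the equivalence of three descriptions of a graph: by
edge counts, by a decomposition into trees and map-graphs, and by a construction
in the {\bf pebble game with colors} of Streinu and Theran \cite{ST}.

Starting from the counts, there are two things to show. Enough pebbles can be
gathered on the ends of each new edge, and the edges can be colored without
unwanted monochromatic cycles. Earlier proofs have one argument for the first
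claim and another for the second. We prove the two together, by gathering pebbles
on an arbitrary set that contains the ends of the new edge. This is
Lemma~\ref{lem.delivery}, whose proof takes three short paragraphs. Everything else
is counting or inspection of the rules, and no outside result is used.

\subsection{Sparse graphs}

Fix integers $k\ge1$ and $0\le\ell\le 2k-1$. The values $\ell\le k$ form the
{\bf lower range} and the values $\ell\ge k$ the {\bf upper range}. Graphs are
finite and may have loops and parallel edges. A graph $G=(V,E)$ has $n\ge1$
vertices and $m$ edges, and a subgraph $G'$ has $n'$ vertices and $m'$ edges.
We call $G$ {\bf sparse} if $m'\le kn'-\ell$ whenever $G'$ has an edge, and
{\bf tight} if in addition $m=kn-\ell$.

\subsection{Sparsity-certifying decompositions}

A graph is a {\bf map-graph} if its edges can be directed so that each vertex is
the tail of exactly one. It is a {\bf $(k,\ell)$-maps-and-trees} if its edges can
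be partitioned into $\ell$ spanning trees and $k-\ell$ spanning map-graphs.

An \ltk\ decomposition of $G$ is a list of $\ell$ trees in $G$ such that each edge
lies in exactly one and each vertex in exactly $k$. A single vertex counts as a
tree and may be listed more than once. The {\bf tree-pieces} of a subgraph $G'$
are the components of the forests $T\cap G'$, counted separately for each $T$ in
the list. The decomposition is {\bf proper} if every subgraph with an edge has at
least $\ell$ tree-pieces, and a graph with such a decomposition is a
{\bf proper} \ltk. (An edgeless subgraph has $kn'$ tree-pieces. So the condition is
automatic for it when $n'\ge2$, while single vertices have to be exempt when
$\ell>k$.)

\section{Historical background}

The decomposition of tight graphs into spanning trees for $\ell=k$ is due to Tutte
\cite{Tutte} and Nash-Williams \cite{NW}. It is a case of the matroid partition
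theorem of Edmonds and Fulkerson \cite{Edmonds,EF}, and Whiteley \cite{Whiteley}
obtained the whole lower range from unions of graphic and bicircular matroids.
In the upper range, Crapo \cite{Crapo} treated $(k,\ell)=(2,3)$ and Haas
\cite{Haas} the general case.

The theorems on trees and forests have several short proofs. Among them are those
of Chen et al.\ \cite{Chen}, Kaiser \cite{Kaiser}, and Reiher and Sauermann
\cite{RS}, and the one in Diestel's book \cite{Diestel}. These make an extremal
choice and then exchange edges between forests. Hoppenot and Szigeti \cite{HS}
grow one tree at a time, following Lov\'asz's method for arborescences. Recently,
Gholami et al.\ \cite{Gholami} inserted edges into rooted forests by shifting
colors, with a minimum-cost choice of shifts to rule out cycles.
B\'erczi-Kov\'acs and Frank \cite{BF} survey the area.

The pebble game originates with Jacobs and Hendrickson \cite{JH} and was analyzed
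by Berg and Jord\'an \cite{BJ}. Lee and Streinu \cite{LS} showed that it builds
exactly the sparse graphs, by finding directed paths to pebbles and reversing
them. Streinu and Theran \cite{ST} added the colors. Their proof takes the path
supplied by \cite{LS}, classifies the moves that close a monochromatic cycle, and
removes those moves by repeatedly rerouting the path through monochromatic trees.
This {\bf shortcut construction} is the earlier work closest to ours.

\section{The pebble game with colors}

We recall the rules from \cite{ST}. A position is a directed graph $H$ on $V$
together with pebbles of colors $1,\dots,k$ on its vertices and edges. Each edge
carries one pebble and takes that pebble's color. We write $vw$ for an edge with
tail $v$ and head $w$.

\medskip
\noindent{\bf Initialization:} There are no edges, and each vertex holds one
pebble of each color.

\smallskip
\noindent{\bf Add-edge:} If the set $\{v,w\}$ holds at least $\ell+1$ pebbles, one
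of them on $v$, create an edge $vw$ and move a pebble from $v$ onto it. We allow
$v=w$.

\smallskip
\noindent{\bf Pebble-slide:} If $vw$ is an edge and $w$ holds a pebble $p$, move
the edge's pebble to $v$, reverse the edge, and move $p$ onto it.

\medskip
A {\bf construction} of $G$ is a sequence of moves from the initial position to
one in which $H$ is an orientation of $G$. A {\bf pebble-game graph} is a graph
that has a construction. We consider only positions reachable from the initial one.

For $X\subseteq V$, an {\bf out-edge} of $X$ has its tail in $X$ and its head
outside. We write $\out(X)$ for the number of out-edges, $\spn(X)$ for the number
of edges with both ends in $X$, and $\peb(X)$ for the number of pebbles held by the
vertices of $X$.

\section{Our results}

We give a new proof of the following three theorems of \cite{ST}. The first, in
its form without colors, comes from \cite{LS}. The other two make up the main
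theorem.

\begin{theorem}[{\bf The game builds the sparse graphs}]\label{thm.sparse}
The pebble-game graphs are exactly the sparse graphs.
\end{theorem}

\begin{theorem}[{\bf Main Theorem, lower range}]\label{thm.lower}
For $0\le\ell\le k$, the tight pebble-game graphs are exactly the
$(k,\ell)$-maps-and-trees.
\end{theorem}

\begin{theorem}[{\bf Main Theorem, upper range}]\label{thm.upper}
For $k\le\ell\le 2k-1$, the tight pebble-game graphs are exactly the proper \ltk\
graphs with $kn-\ell$ edges.
\end{theorem}

As in \cite{ST}, the decompositions are read from the colors of a construction
that uses only the {\bf canonical} moves of Section~\ref{sec.canonical}. The
classical characterizations follow.

\begin{corollary}[{\bf Tutte, Nash-Williams, Whiteley, Crapo, Haas}]\label{cor.classical}
The tight graphs are the $(k,\ell)$-maps-and-trees in the lower range and the proper
\ltk\ graphs in the upper range.
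\end{corollary}

\paragraph{What is borrowed and what is new.}
The invariants of Section~\ref{sec.graphs} come from \cite{LS,ST}, and the count of
tree-pieces from \cite{Haas}. The canonical moves, Lemma~\ref{lem.add}, and the idea
that a pebble can travel safely along edges of its own color are Streinu and
Theran's. Our contribution is the induction on the target set in
Lemma~\ref{lem.delivery}. It replaces the pebble collection lemma of \cite{LS} and,
from \cite{ST}, the lemmas on roots of tree-pieces, the characterization of general
pebble-game decompositions, the classification of cycle-creating moves and the
shortcut construction.

The shortest other route that we know combines \cite{LS} with matroid partition.
It has three parts: a path-reversal argument to collect pebbles, an exchange or
submodularity argument to partition the edges, and the matroid property and rank
bounds for forests and for subgraphs of map-graphs. The short proofs cited above
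deal with trees and forests, and would still have to be supplemented by the game
and the map-graphs. Here the first part alone does the work. If colors are ignored,
Lemma~\ref{lem.delivery} is just a proof that pebbles can be collected. Controlling
the colors costs only the last paragraph of that proof and the pigeonhole argument
of Lemma~\ref{lem.add}.

\section{Pebble game graphs}\label{sec.graphs}

This section records what holds however the game is played. Cycles are cycles of
the underlying undirected graph, including loops and pairs of parallel edges.

\begin{lemma}[{\bf Invariants} \cite{LS,ST}]\label{lem.invariants}
Every position has the following properties.
\begin{enumerate}
\item[{\bf (I1)}] Each vertex is the tail of at most one edge of color $i$, and of
none if it holds a pebble of color $i$. The pebbles it holds have distinct colors.
\item[{\bf (I2)}] $\spn(X)+\out(X)+\peb(X)=k|X|$ for all $X\subseteq V$.
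\item[{\bf (I3)}] Every cycle of color $i$ is directed, and none of its vertices
holds a pebble of color $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call the vertex on which a pebble begins its home. Both moves keep every pebble at
home or on an edge whose tail is its home. This gives (I1), and counting the pebbles
with homes in $X$ gives (I2). A cycle has as many edges as vertices. So by (I1), each
vertex of a monochromatic cycle is the tail of exactly one edge of the cycle, and
(I3) follows.
\end{proof}

\begin{lemma}[{\bf The game preserves sparsity} \cite{LS}]\label{lem.sparse}
Every pebble-game graph is sparse.
\end{lemma}

\begin{proof}
Let $X$ span at least one edge. Just after the last such edge is added, its ends
still hold at least $\ell$ pebbles. Hence $\spn(X)\le k|X|-\ell$ by (I2), and later
moves do not change $\spn(X)$.
\end{proof}

\section{Canonical pebble game constructions}\label{sec.canonical}

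We now show that every sparse graph can be built with the following restricted
moves from \cite{ST}, and then read off the theorems.

\medskip
\noindent{\bf Canonical add-edge:} If two of the pebbles on the ends of the new edge
have the same color, use one of those two. Otherwise use the one of highest color.
The end that supplies the pebble is the tail.

\smallskip
\noindent{\bf Canonical pebble-slide:} A slide after which the reversed edge lies on
no monochromatic cycle.

\medskip
A move affects only one edge, so a canonical slide creates no monochromatic cycle.
A construction is {\bf canonical} if all of its moves are.

\begin{lemma}[{\bf Adding an edge} \cite{ST}]\label{lem.add}
A canonical add-edge move creates no cycle of a color $i\le\ell$.
\end{lemma}

\begin{proof}
If two of the pebbles have the same color, an end of the new edge keeps a pebble of
the edge's color, and (I3) applies. Otherwise at least $\ell+1$ colors are present,
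and the highest exceeds $\ell$.
\end{proof}

A {\bf delivery} to a set $X\subseteq V$ is a sequence of canonical slides in which
the last reverses an out-edge of $X$ and all the others reverse edges with both ends
outside $X$. A delivery increases $\peb(X)$ by one. The next lemma is the main step.

\begin{lemma}[{\bf Delivering a pebble to a set}]\label{lem.delivery}
Suppose that $H$ together with a new edge $uv$ is sparse. If $X$ contains $u$ and $v$
and $\peb(X)\le\ell$, then there is a delivery to $X$.
\end{lemma}

\begin{proof}
We use induction on $|V\setminus X|$. Sparsity gives $\spn(X)+1\le k|X|-\ell$, so
$\out(X)+\peb(X)\ge\ell+1$ by (I2). Hence $X$ has an out-edge; let $xy$ be any one.
In particular, the case $X=V$ is vacuous.

First we get a pebble onto $y$. If $y$ holds none, then $\peb(X\cup\{y\})\le\ell$, and
by induction we can make a delivery to $X\cup\{y\}$. If its last slide puts a pebble
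on $X$, it is a delivery to $X$ and we are done. Otherwise it puts a pebble on $y$,
and no edge with an end in $X$ has been touched. So we may continue from a position
in which $xy$ is still an edge and $y$ holds a pebble, say of color $i$.

If there is no directed path of color $i$ from $x$ to $y$, use this pebble to reverse
$xy$. This slide is canonical, since monochromatic cycles are directed. If there is
such a path, reverse its edges one at a time, starting at $y$ and using color $i$,
until a pebble lands in $X$. Each of these slides keeps the edge in color $i$ and puts
a pebble of color $i$ on its former tail. That pebble permits the next slide, and by
(I3) it shows that the present one is canonical. In both cases we have completed a
delivery to $X$.
\end{proof}

\noindent{\bf Remark:} The inductive call may reverse and recolor edges outside $X$ in
ways that we do not track. All we need afterwards is the edge $xy$, which is safe
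because it lies inside $X\cup\{y\}$. This is why no path has to be chosen in advance
or repaired.

\begin{lemma}[{\bf Canonical constructions exist}]\label{lem.canonical}
Every sparse graph has a canonical construction, with its edges added in any
prescribed order. In a canonical construction, each color $i\le\min\{k,\ell\}$ forms a
forest.
\end{lemma}

\begin{proof}
Let $u$ and $v$ be the ends of the next edge. Subgraphs of a sparse graph are sparse,
so we can apply Lemma~\ref{lem.delivery} to $X=\{u,v\}$ until $\peb(X)\ge\ell+1$, and
then add the edge canonically. Canonical slides create no monochromatic cycles, and
by Lemma~\ref{lem.add} canonical additions create none in a color $i\le\ell$.
\end{proof}

\begin{againsparse}[{\bf The game builds the sparse graphs}]
The pebble-game graphs are exactly the sparse graphs.
\end{againsparse}

\begin{proof}
Combine Lemmas \ref{lem.sparse} and \ref{lem.canonical}.
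\end{proof}

\begin{againlower}[{\bf Main Theorem, lower range}]
For $0\le\ell\le k$, the tight pebble-game graphs are exactly the
$(k,\ell)$-maps-and-trees.
\end{againlower}

\begin{proof}
Let $G$ be tight, and build it by Lemma~\ref{lem.canonical}. Each of the first $\ell$
colors is a forest and has at most $n-1$ edges. Each other color has at most $n$
edges, by (I1). These bounds add up to $kn-\ell=m$, so all are attained. Thus the
first $\ell$ colors are spanning trees, and in each other color every vertex is the
tail of exactly one edge.

Conversely, let $G$ be a $(k,\ell)$-maps-and-trees. A subgraph with $n'\ge1$ has at
most $n'-1$ edges of each tree and at most $n'$ of each map-graph, with equality for
$G$ itself. So $G$ is tight, and it is a pebble-game graph by
Lemma~\ref{lem.canonical}.
\end{proof}

\begin{againupper}[{\bf Main Theorem, upper range}]
For $k\le\ell\le 2k-1$, the tight pebble-game graphs are exactly the proper \ltk\
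graphs with $kn-\ell$ edges.
\end{againupper}

\begin{proof}
In any \ltk\ decomposition of $G$, the forests $T\cap G'$ have $kn'$ vertices and $m'$
edges in total, so $G'$ has exactly $kn'-m'$ tree-pieces. The decomposition is
therefore proper if and only if $G$ is sparse.

Let $G$ be tight, and build it by Lemma~\ref{lem.canonical}. All $k$ colors are
forests. Taken with vertex set $V$, they have $kn-m=\ell$ components in total, and
each vertex lies in one component of each color. These components form an \ltk\
decomposition, which is proper because $G$ is sparse.

Conversely, a proper \ltk\ with $kn-\ell$ edges is sparse and hence tight. It is a
pebble-game graph by Lemma~\ref{lem.canonical}.
\end{proof}

Corollary~\ref{cor.classical} follows: every tight graph is a pebble-game graph, and
the count of tree-pieces with $G'=G$ shows that every \ltk\ has $kn-\ell$ edges.

\section{Conclusions and open problems}

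Collecting pebbles on a set, and inducting on that set, proves at once that sparse
graphs can be built by the pebble game and that the game can be made to produce their
decompositions. The two ranges of $\ell$ differ only in the final count.

The proof is constructive. A delivery has fewer than $n$ levels of recursion and makes
fewer than $n$ slides at each, so for fixed $k$ a whole construction takes $O(n^3)$
moves. We have not reproved the $O(n^2)$ running time given in \cite{ST}, which is a
separate result from the main theorem; for faster recognition and forest decomposition
algorithms, see De\'ak and Madarasi \cite{DM}. Since the out-edge in
Lemma~\ref{lem.delivery} is arbitrary, we are left with the following question.

\begin{problem}
For fixed $k$, can the out-edges in Lemma~\ref{lem.delivery} be chosen so that every
delivery is found and carried out in $O(n)$ time?
\end{problem}

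\end{document}
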